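\documentclass[leqno,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks,citecolor=red]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\bmu}{\bar\mu}
\newcommand{\bS}{\bar S}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cR}{\mathcal{R}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Localization across many barriers]
{Sharp localization across many barriers of an effective potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $L=-\dv A\nabla+V$ and let $u$ solve $Lu=1$. Arnold, David, Filoche,
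Jerison and Mayboroda proved that $L$ is approximately diagonalized by
eigenfunctions of the wells of $1/u$, with squared error
$300(\sup V/\delta)^3e^{-\bS/2}$. Here $\delta$ is the half-width of a spectral
window and $\bS$ is the least effective distance between wells. We replace this
error by $64(\bmu/\delta)e^{-\bS}$, where $\bmu$ is the energy threshold, and
compare all eigenvalues below $\bmu$ with relative error $O(e^{-\bS})$. Both
exponents are optimal. We then prove a precise form of their conjecture that
interactions are governed by pairwise distances. If local spectra at distance
$r$ are separated by $e^{-g(r)}$ and $\int_{\bS}^\infty g(r)r^{-2}dr$ is small,
then each low eigenfunction decays from a single well at nearly the full
effective rate. For regular $g$, the convergence of this integral is necessary.
\end{abstract}

\maketitle

\section{Introduction}

The low eigenfunctions of a disordered medium often occupy very small parts
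of it. Filoche and Mayboroda \cite{FM} found that these parts can be read off
from the \emph{landscape function}, the solution of $Lu=1$. Arnold, David,
Filoche, Jerison and Mayboroda \cite{ADFJM} explained this by showing that
$1/u$ confines eigenfunctions as a potential would. They proved decay away from
the union of the wells of $1/u$, and deduced that $L$ is close to a direct sum
of operators attached to the separate wells. Discrete counterparts were
obtained by Wang and Zhang \cite{WZ} and by Filoche, Mayboroda and Tao
\cite{FMT}. The landscape law \cite{DFM} counts eigenvalues without any
separation of the wells, but only up to multiplicative constants.

Two things are missing from this picture. First, the errors in \cite{ADFJM}
are much larger than the tunneling effect they measure, and the error in the
eigenvalue count grows with the number of eigenvalues. Second, the estimates
see only one barrier, whereas computed eigenfunctions continue to decay across
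all the later ones. It is conjectured at the end of \cite[Section 2]{ADFJM}
that the interaction of two eigenfunctions is controlled by the effective
distance between their own wells, under a gap hypothesis, left unspecified
there, on pairs or groups of wells.

In this paper we obtain errors of the optimal order, formulate and prove the
conjecture, and determine how fast the gaps may shrink with distance. The
answer is a condition of Brjuno type. In particular, gaps of size $e^{-cr}$ at
distance $r$ do not suffice, however small $c>0$ is. All the constants in the
upper bounds are absolute.

Section \ref{sec:outline} states the results and compares them with earlier
work. Section \ref{sec:prelim} gives the general assumptions, and Section
\ref{sec:agmon} the weighted estimates. The approximate diagonalization is
proved in Section \ref{sec:diag} and the decay across many barriers in Section
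\ref{sec:many}. Section \ref{sec:examples} contains the examples that show
sharpness.

\section{Outline of Results and Comparison with Earlier Work}\label{sec:outline}

The reader may think of $L=-\Delta+V$ on a torus $M=\RR^n/T\ZZ^n$, with $V$
bounded, nonnegative and not almost everywhere zero. Theorems \ref{thm:diag},
\ref{thm:toll} and \ref{thm:main} hold as stated for the operators with
measurable coefficients of Section \ref{sec:prelim}, and are proved in that
setting.

Fix a threshold $\bmu>\min 1/u$, and put
\[
w=(1/u-\bmu)_+,\qquad E=\{1/u\le\bmu\}=\bigcup_\ell E_\ell ,
\]
where the \emph{wells} $E_\ell$ form any finite partition of $E$ into nonempty
compact sets. A \emph{weight} is a Lipschitz function $h$ that is constant on
each well and satisfies $|\nabla h|^2\le w$ a.e. The \emph{effective distance}
is
\begin{equation}\label{eq:rho}
\rho(x,y)=\sup\{h(x)-h(y): h\text{ a weight}\}.
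\end{equation}
This is the dual description of the Agmon distance, with each well treated as
one point. We write
\[
\rho_{\ell\ell'}=\rho(E_\ell,E_{\ell'}),\qquad
\bS=\min_{\ell\ne\ell'}\rho_{\ell\ell'},\qquad
B(\ell,R)=\{x:\rho(x,E_\ell)<R\}.
\]
Whenever $\bS$ appears, we assume that there are at least two wells and that
$\bS>0$. For open $\Omega\subset M$, let $L_\Omega$ be $L$ with the Dirichlet
condition outside $\Omega$. The norm of $L^2(M)$ is $\|\cdot\|$.

\begin{center}{\bf Approximate diagonalization}\end{center}

Let $\lambda_k$ and $\mu_k$ be the eigenvalues of $L$ and $L_\Omega$, in
increasing order and with multiplicity. Let $\Psi_I$ and $\Phi_I$ be the
corresponding spectral projections for an interval $I$, the latter extended by
zero to $L^2(M\setminus\Omega)$.

\begin{theorem}\label{thm:diag}
Let $s>0$, and let $\Omega$ be an open set containing $\{x:\rho(x,E)<s\}$.
Whenever $\lambda_k<\bmu$,
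\begin{equation}\label{eq:eigs}
\lambda_k\le\mu_k\le\lambda_k\coth^2s .
\end{equation}
If $L\psi=\lambda\psi$, $\|\psi\|=1$ and $\lambda<\bmu$, then for every
$\delta>0$,
\begin{equation}\label{eq:diag}
\|\psi-\Phi_{(\lambda-\delta,\lambda+\delta)}\psi\|
\le4\Big(\frac{\bmu}{\bmu-\lambda}\Big)^{1/2}e^{-s}
+16\,\frac{\bmu}{\delta}\,e^{-2s}.
\end{equation}
In particular, if $\lambda\le\bmu-\delta$, then
\begin{equation}\label{eq:diag2}
\|\psi-\Phi_{(\lambda-\delta,\lambda+\delta)}\psi\|^2
\le64\,\frac{\bmu}{\delta}\,e^{-2s}.
\end{equation}
The same bounds hold for eigenfunctions of $L_\Omega$, with $\Psi$ in place of
$\Phi$.
\end{theorem}

Take $s=\bS/2$ and let $\Omega$ be the disjoint union of the cells
$B(\ell,\bS/2)$. Then $L_\Omega$ is a direct sum of single-well operators. The
cells of \cite{ADFJM}, built around the larger set $\{1/u\le\bmu+\delta\}$, are
also allowed. With $\bar V=\sup V$, Theorem 2.2 of that paper has
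$300(\bar V/\delta)^3e^{-\bS/2}$ where \eqref{eq:diag2} has
$64(\bmu/\delta)e^{-\bS}$. The estimate therefore has content for
$\delta\gg\bmu e^{-\bS}$, as opposed to $\delta\gg\bar Ve^{-\bS/6}$. Corollary
2.3 of that paper compares the first $\bar N$ eigenvalues with an error of order
$\bar V\bar N^{1/3}e^{-\bS/6}$. In \eqref{eq:eigs} the error is about
$4\lambda_ke^{-\bS}$, whatever $k$ is. Proposition \ref{prop:double} shows that
both this error and the new range of $\delta$ are optimal up to a constant
factor.

\begin{center}{\bf Decay across many barriers}\end{center}

Our next result needs no gap hypothesis. It says that an eigenfunction decays
at the full effective rate from the wells that resonate with it, apart from an
explicit loss at each other well on the way.

Choose radii $s_\ell>0$ with $s_\ell+s_{\ell'}\le\rho_{\ell\ell'}$ for
$\ell\ne\ell'$, and put $\Omega_\ell=B(\ell,s_\ell)$. Given $\lambda$, let
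$\delta_\ell$ be the smaller of $\bmu$ and the distance from $\lambda$ to the
spectrum of $L_{\Omega_\ell}$. Let $Z$ be any set of indices containing all
$\ell$ with $\delta_\ell<64\bmu e^{-2s_\ell}$, and let
$E_Z=\bigcup_{\ell\in Z}E_\ell$. Set $\tau_\ell=0$ for $\ell\in Z$ and
$\tau_\ell=\log(64\bmu/\delta_\ell)$ otherwise. Define
\begin{equation}\label{eq:toll}
h_Z(x)=\min\Big\{\sum_{i=1}^p(\rho_{\ell_{i-1}\ell_i}-\tau_{\ell_i})
+\rho(x,E_{\ell_p})\Big\},
\end{equation}
the minimum being over $p\ge0$ and chains with $\ell_0\in Z$ and
$\ell_i\ne\ell_{i-1}$.

\begin{theorem}\label{thm:toll}
If $\psi$ is an eigenfunction of $L$ with eigenvalue $\lambda<\bmu$, then $Z$
is not empty and
\[
\int_Me^{2h_Z}\psi^2\le\frac{2\bmu}{\bmu-\lambda}\int_{E_Z}\psi^2 .
\]
\end{theorem}

For instance, let $s_\ell=\bS/2$ and $64\bmu e^{-\bS}\le\delta\le\bmu$, and let
$Z$ consist of the wells with a local eigenvalue in
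$(\lambda-\delta,\lambda+\delta)$. Then
\[
h_Z(x)\ge\Big(1-\frac{\log(64\bmu/\delta)}{\bS}\Big)\rho(x,E_Z).
\]

In a large system with $\bS$ fixed, $Z$ usually contains many distant wells.
To single out one of them, we must compare local spectra to an accuracy that
increases with distance, and hence use groups of wells of increasing size.

\begin{definition}\label{def:gap}
Let $g$ be positive and nondecreasing on $[\bS,\infty)$. The \emph{gap
condition with function $g$} holds if for each pair $\ell\ne\ell'$, with
$r=\rho_{\ell\ell'}$, there are open sets $U\supset B(\ell,3g(r))$ and
$U'\supset B(\ell',3g(r))$ such that
\[
|\mu-\mu'|\ge2\bmu e^{-g(r)}
\]
for all eigenvalues $\mu\le2\bmu$ of $L_U$ and $\mu'\le2\bmu$ of $L_{U'}$.
\end{definition}

The simplest choice for $U$ and $U'$ is the two balls themselves. The following
is our main result.

\begin{theorem}\label{thm:main}
Suppose that the gap condition holds with a function $g$ such that
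$g(\bS)\ge\max(1,\log\bS)$ and
\begin{equation}\label{eq:brjuno}
\eps:=\int_{\bS}^\infty\frac{g(r)}{r^2}\,dr\le\frac1{100}.
\end{equation}
Then for every eigenfunction $\psi$ of $L$ with eigenvalue $\lambda<\bmu$ there
is a well $E_o$ such that
\begin{equation}\label{eq:main}
\int_Me^{2(1-6\eps)\rho(x,E_o)}\psi^2
\le\frac{2\bmu}{\bmu-\lambda}\int_{E_o}\psi^2 .
\end{equation}
\end{theorem}

By the Cauchy--Schwarz inequality, two normalized eigenfunctions $\psi,\psi'$
with eigenvalues at most $\bmu-\delta$ and wells $E_o,E_{o'}$ then satisfy
\[
\int_M|\psi\psi'|\le\frac{2\bmu}{\delta}\,e^{-(1-6\eps)\rho_{oo'}} .
\]
This is the conjectured dependence on the distance between their own wells.
Nothing is assumed about the number of wells in a ball. The proof uses the gap
condition only at the energy $\lambda$; see \eqref{eq:single}.

\begin{center}{\bf Necessity of the integral condition}\end{center}

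\begin{theorem}\label{thm:sharp}
Suppose that for large $r$ the function $g(r)/\sqrt r$ is nondecreasing,
$g(r)/r$ is nonincreasing, and $0<g(r)\le r/1000$. Let $\bmu=3/4$ and let $T$ be
sufficiently large. For every $N=2^J$, $J\ge1$, there is a potential
$0\le V\le2$ on $\RR/NT\ZZ$ with the following properties.
\begin{enumerate}
\item[(a)] There are $N$ wells, each contained in an arc of length $10$, with
$T/3\le\bS\le T$. At least $N$ eigenvalues of $L=-d^2/dx^2+V$ are below $2/3$.
\item[(b)] The gap condition holds with the function $g$.
\item[(c)] If $\int^\infty g(r)r^{-2}dr=\infty$, then for each $b>0$,
\[
\sup_{\psi,I}\int_I\psi^2\longrightarrow0\qquad(N\to\infty),
\]
where $\psi$ runs over all normalized eigenfunctions with eigenvalue at most
$\bmu$, and $I$ over all arcs of length $b$.
\end{enumerate}
\end{theorem}

If the integral converges, these examples satisfy the hypotheses of Theorem
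\ref{thm:main} with $\bS$ bounded and arbitrarily many wells. If it diverges,
then for large $N$ the bound \eqref{eq:main} fails for every eigenvalue below
$2/3$, even with the exponential factor removed. Thus $g(r)=r/(\log r)^2$ forces
localization once $\bS$ is large, and $g(r)=r/\log r$ does not.

For a fixed smooth potential in the semiclassical limit, the sharp tunneling
exponent is due to Helffer and Sj\"ostrand \cite{HS1} and Simon \cite{Si}.
Interaction through nonresonant wells is the subject of \cite{HS3}, the closest
predecessor of Theorem \ref{thm:toll}, and Carlsson \cite{Ca} treats infinitely
many wells. Those results are asymptotic. Deducing localization from the
separation of local spectra is the principle of multiscale analysis
\cite{FS,DK}; see Chulaevsky \cite{Ch} for uniform localization in
deterministic lattice models. These arguments use the polynomial growth of the
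lattice, and the effective distance obeys no such growth bound. A small divisor
condition like \eqref{eq:brjuno} occurs in P\"oschel's KAM construction
\cite{Po} for lattice operators with small hopping. Our proof of Theorem
\ref{thm:main} has no induction on scales: it builds one weight from a shortest
path problem. Our results are deterministic, and we do not address the separate
question, also raised in \cite{ADFJM}, of the probability of gap conditions in
Anderson models.

\section{Assumptions and Preliminaries}\label{sec:prelim}

We work in the setting of \cite[Sections 3 and 6]{ADFJM}. Thus $M$ is the
closure of a bounded connected open set in $\RR^n$, or in a compact $C^1$
manifold, that is bi-Lipschitz equivalent to a half space near each boundary
point. The boundary may be empty. The density $m$ is measurable and lies between
positive constants. The matrix $A$ is measurable, symmetric, bounded and
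uniformly elliptic. The potential $V\ge0$ is bounded and not a.e.\ zero. All
integrals and $L^2$ norms are with respect to $m\,dx$, functions are real, and
$\|f\|_X$ is the norm of $L^2(X)$. With $\nabla_A=A^{1/2}\nabla$, the operator
$L=-m^{-1}\dv(mA\nabla)+V$ is defined by the form
\[
q(f,\zeta)=\int\nabla_Af\cdot\nabla_A\zeta+Vf\zeta,\qquad f,\zeta\in H^1(M).
\]
We write $q(f)=q(f,f)$, and similarly for other forms. We need two facts from
\cite[Proposition 3.2 and Lemma 4.1]{ADFJM}: the function $u$ is continuous and
positive on $M$, and
\begin{equation}\label{eq:form}
q(f)\ge\int\frac{f^2}{u}\qquad\text{for } f\in H^1(M).
\end{equation}
The inequality is stated there for bounded $f$ and extends by truncation.

For relatively open $\Omega\subset M$, let $H^1_0(\Omega)$ be the closure in
$H^1(M)$ of the functions with compact support in $\Omega$. The restriction of
$q$ to this space defines $L_\Omega$, which has discrete spectrum
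$\sigma(L_\Omega)$. If $\chi\ge0$ is Lipschitz and vanishes outside $\Omega$,
then $\chi f\in H^1_0(\Omega)$ for every $f\in H^1(M)$, since
$(\chi-\kappa)_+f\to\chi f$ as $\kappa\downarrow0$.

In this generality a weight is required to satisfy $|\nabla_Ah|^2\le w$ a.e.,
and $\rho$ is again given by \eqref{eq:rho}. This is the usual way to define an
intrinsic distance for a Dirichlet form \cite{St}.

\begin{lemma}\label{lem:weights}
A function $h$ is a weight if and only if $|h(x)-h(y)|\le\rho(x,y)$ for all
$x,y$. In particular, $\rho(\cdot,X)$ is a weight for nonempty $X\subset M$, and
any numbers $b_\ell$ with $|b_\ell-b_{\ell'}|\le\rho_{\ell\ell'}$ are the values
on the wells of the weight $\min_\ell\,(b_\ell+\rho(\cdot,E_\ell))$.
\end{lemma}

\begin{proof}
Weights are uniformly Lipschitz. They are stable under change of sign, addition
of constants, and finite maxima and minima. They are also stable under uniform
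limits, because the gradients converge weakly and the constraint is closed and
convex. By separability and Dini's theorem, any finite-valued supremum or
infimum of weights is therefore a weight. This applies to
$\rho(\cdot,y)=\sup_h(h-h(y))$, and then to $h=\inf_y(h(y)+\rho(\cdot,y))$ when
$h$ satisfies the stated inequality. The converse is the definition of $\rho$.
\end{proof}

When $A$ is continuous, the path length distance to $E$ used in \cite{ADFJM} is
a weight, by Lemma 4.3 of that paper. So is the path length distance to
$E_\ell$, truncated at the least separation of the wells. Our $\rho(x,E)$ and
$\bS$ are thus at least as large as theirs. When $A$ is only measurable, our
estimates apply to every eigenfunction, and not only to some eigenbasis. This
removes the restriction left open at the end of \cite{ADFJM}.

\section{Agmon estimates at the full rate}\label{sec:agmon}

Fix $0<\lambda<\bmu$ and put $\gamma=\bmu-\lambda$. For $\beta\ge\lambda$, we
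fill in the wells by setting
\[
a(f,\zeta)=q(f,\zeta)-\lambda\int f\zeta+\beta\int_Ef\zeta .
\]
By \eqref{eq:form}, $a(f)\ge\int(w+c)f^2$ with $c=\min(\gamma,\min1/u)>0$. Hence
$a$ is an inner product that gives an equivalent norm on $H^1(M)$. For Lipschitz
$G$, the product rule gives
\begin{equation}\label{eq:ims}
a(Gf)=a(f,G^2f)+\int|\nabla_AG|^2f^2 .
\end{equation}

The first lemma measures the cost of a Dirichlet condition at distance $s$. Its
constant is the exact one for a flat one-dimensional barrier.

\begin{lemma}\label{lem:screen}
Let $X$ be a union of wells, and let $\Omega\supset\{\rho(\cdot,X)<s\}$ be open.
There is a Lipschitz function $\chi\ge0$, equal to $1$ on $X$ and to $0$ outside
$\Omega$, with the following property. If $a(f,\zeta)=0$ for all
$\zeta\in H^1(M)$ that vanish a.e.\ on $X$, then
\[
a(\chi f)\le a(f)\coth^2s,\qquad a(f-f_0)\le\frac{a(f)}{\cosh^2s},
\]
where $f_0$ is the $a$-orthogonal projection of $f$ on $H^1_0(\Omega)$.
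\end{lemma}

\begin{proof}
Let $h=\min(\rho(\cdot,X),s)$, and define
\[
G=\frac{\cosh s}{\cosh(s-h)},\qquad\chi=\frac{\tanh(s-h)}{\tanh s}.
\]
Both equal $1$ on $X$, so $a(f,G^2f)=a(f,\chi^2f)=a(f,\chi f)=a(f)$. A direct
calculation gives
\[
G^2|\nabla_Ah|^2-|\nabla_AG|^2=\frac{\cosh^2s}{\cosh^4(s-h)}|\nabla_Ah|^2
=|\nabla_A\chi|^2\sinh^2s .
\]
Since $a(Gf)\ge\int wG^2f^2\ge\int|\nabla_Ah|^2G^2f^2$, identity \eqref{eq:ims}
yields $\sinh^2s\int|\nabla_A\chi|^2f^2\le a(f)$. The first claim follows from
\eqref{eq:ims} applied to $\chi$. For the second, put $\kappa=\tanh^2s$. Then
\[
a(f-f_0)\le a(f-\kappa\chi f)=(1-2\kappa)a(f)+\kappa^2a(\chi f)
\le(1-\kappa)a(f).\qedhere
\]
\end{proof}

From now on, except in the proof of \eqref{eq:eigs}, we take $\beta=2\bmu$. Then
\begin{equation}\label{eq:coercive}
a(f)\ge\int(w+\gamma)f^2+\bmu\|f\|_E^2 .
\end{equation}
Let $\cR=(L-\lambda+\beta\one_E)^{-1}$ and
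$\cR_\Omega=(L_\Omega-\lambda+\beta\one_E)^{-1}$, the latter extended by zero.
Then $\cR_\Omega F$ is the $a$-orthogonal projection of $\cR F$ on
$H^1_0(\Omega)$. We use the self-adjoint Birman--Schwinger operators
\[
K=\beta\one_E\cR\one_E,\qquad K_\Omega=\beta\one_E\cR_\Omega\one_E
\]
on $L^2(E)$. If $L\psi=\lambda\psi$, then $\psi=\cR(\beta\one_E\psi)$, and so $K$
fixes $\one_E\psi$.

\begin{lemma}\label{lem:K}
\textup{(a)} For every weight $h$ we have $\|e^hKe^{-h}\|\le2$. If
$L\psi=\lambda\psi$, then
\begin{equation}\label{eq:agmon}
\int\big(w-|\nabla_Ah|^2+\gamma\big)e^{2h}\psi^2\le\bmu\int_Ee^{2h}\psi^2 .
\end{equation}
\textup{(b)} Let $X$, $\Omega$ and $s$ be as in Lemma \ref{lem:screen}. For
$F\in L^2(X)$,
\[
a(\cR F-\cR_\Omega F)\le\frac{\|F\|^2}{\bmu\cosh^2s},
\qquad\text{and}\qquad\|\one_X(K-K_\Omega)\one_X\|\le8e^{-2s}.
\]
\end{lemma}

\begin{proof}
Let $F\in L^2(E)$ and $f=\cR F$. By \eqref{eq:ims} with $G=e^h$ and
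\eqref{eq:coercive},
\[
\int\big(w-|\nabla_Ah|^2+\gamma\big)e^{2h}f^2+\bmu\|e^hf\|_E^2\le\int_Ee^{2h}Ff .
\]
The first integrand is nonnegative, so $\bmu\|e^hf\|_E\le\|e^hF\|$. This is the
operator bound. The choice $F=2\bmu\one_E\psi$ gives \eqref{eq:agmon}.

Taking $h=0$ shows that $a(f)=\int Ff\le\|F\|^2/\bmu$. If $F$ is supported in
$X$, Lemma \ref{lem:screen} applies to $f$ and gives the first bound in (b).
Since $\int F(\cR F-\cR_\Omega F)=a(\cR F-\cR_\Omega F)$, it follows that
$0\le\one_X(K-K_\Omega)\one_X\le2/\cosh^2s\le8e^{-2s}$.
\end{proof}

The next lemma bounds the interaction of all pairs of wells at once, with no
sum over pairs. It uses the random decoupling device of Bourgain and Tzafriri
\cite{BT}. We regard a sequence indexed by the wells as a function on $E$, and
put $K_\ell=\one_{E_\ell}K\one_{E_\ell}$ and $K'=K-\sum_\ell K_\ell$.

\begin{lemma}\label{lem:off}
If $\tau_\ell\ge0$ and $b_\ell+\tau_\ell\le b_{\ell'}+\rho_{\ell\ell'}$ for all
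$\ell\ne\ell'$, then $\|e^{b+\tau}K'e^{-b}\|\le8$.
\end{lemma}

\begin{proof}
Select each well independently with probability $1/2$, and let $P$ be the
indicator of the union of the selected wells. Then $K'$ is the expectation of
$4PK(1-P)$. For each selection, Lemma \ref{lem:weights} extends $b+P\tau$ to a
weight $h$, and
\[
e^{b+\tau}PK(1-P)e^{-b}=Pe^hKe^{-h}(1-P).
\]
This operator has norm at most $2$ by Lemma \ref{lem:K}.
\end{proof}

The last lemma says that the mass of an eigenfunction in a nonresonant well is
controlled by its mass in a surrounding shell. For $L\psi=\lambda\psi$, define
the measure
\[
d\nu=(w+2\bmu\one_E)\,\psi^2\,m\,dx .
\]

\begin{lemma}\label{lem:shell}
Let $R\ge4$ and $t\ge0$. Suppose that
$\dist(\lambda,\sigma(L_U))\ge\bmu e^{-t}$ for some open $U\supset B(\ell,R)$.
Then
\[
\nu(E_\ell)\le144\,e^{2t}\,\nu(\Sigma),\qquad
\Sigma=\{x:R-4<\rho(x,E_\ell)<R\}.
\]
\end{lemma}

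\begin{proof}
Write $\varrho=\rho(\cdot,E_\ell)$, and put
\[
\vartheta=\min\big((\varrho-R+3)_+,\tfrac\pi2\big),\quad\chi=\cos\vartheta,\quad
\eta=\min(1,\varrho-R+4,R-\varrho)_+ .
\]
Then $\chi=1$ on $E_\ell$ and $\chi\psi\in H^1_0(U)$. The function $\eta$
vanishes outside $\Sigma$ and equals $1$ on the open set $\{R-3<\varrho<R-1\}$,
outside which $\nabla\chi=0$ a.e. From \eqref{eq:ims} and the equation for
$\psi$,
\[
a(\eta\psi)=\beta\int_E\eta^2\psi^2+\int|\nabla_A\eta|^2\psi^2\le\nu(\Sigma).
\]
Adding \eqref{eq:ims} for $G=\cos\vartheta$ and $G=\sin\vartheta$ gives
$a(\chi f)\le a(f)+\int|\nabla_A\vartheta|^2f^2\le2a(f)$ for all $f$.

Consider the functional
\[
\mathcal E(\zeta)=a(\chi\psi,\zeta)-a(\psi,\chi\zeta)
=\int\nabla_A\chi\cdot(\psi\nabla_A\zeta-\zeta\nabla_A\psi).
\]
It does not change when $\psi$ is replaced by $\eta\psi$. The last two estimates
therefore give $\mathcal E(\zeta)^2\le8\nu(\Sigma)a(\zeta)$. Let
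$f_1\in H^1_0(U)$ satisfy $a(f_1,\zeta)=\mathcal E(\zeta)$ for all
$\zeta\in H^1_0(U)$. Then $\bmu\|f_1\|_E^2\le a(f_1)\le8\nu(\Sigma)$.

Since $a(\psi,\chi\zeta)=\beta\int_E\chi\psi\zeta$, the function
$f_2=\chi\psi-f_1$ solves $(L_U-\lambda)f_2=\beta\one_Ef_1$. Hence
$\|f_2\|\le2e^t\|f_1\|_E$, and $\|\psi\|_{E_\ell}\le3e^t\|f_1\|_E$. Finally,
$\nu(E_\ell)=2\bmu\|\psi\|_{E_\ell}^2\le18e^{2t}\bmu\|f_1\|_E^2
\le144e^{2t}\nu(\Sigma)$.
\end{proof}

\section{Comparison with localized eigenfunctions}\label{sec:diag}

\begin{proof}[Proof of Theorem \ref{thm:diag}]
The inequality $\lambda_k\le\mu_k$ follows from the min-max principle. For the
upper bound, use the form $a$ with $\lambda=\beta=\lambda_k$. Let $f$ lie in the
span of the first $k$ eigenfunctions of $L$, so that
$a(f)\le\lambda\|f\|_E^2$. In particular, $f$ is determined by its restriction
to $E$. Let $\tilde f$ be $f$ minus its $a$-orthogonal projection on the
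functions that vanish a.e.\ on $E$. Then $\tilde f=f$ on $E$ and
$a(\tilde f)\le a(f)$, and Lemma \ref{lem:screen} applies to $\tilde f$ with
$X=E$. The map $f\mapsto\chi\tilde f\in H^1_0(\Omega)$ is linear and injective,
and
\[
q(\chi\tilde f)-\lambda\|\chi\tilde f\|^2=a(\chi\tilde f)-\lambda\|f\|_E^2
\le\lambda(\coth^2s-1)\|f\|_E^2\le\lambda(\coth^2s-1)\|\chi\tilde f\|^2 .
\]
The min-max principle now gives \eqref{eq:eigs}.

Return to $\beta=2\bmu$. Let $\psi$ be a normalized eigenfunction, with
eigenvalue $\lambda<\bmu$, of either $L$ or $L_\Omega$. Put
$f=\cR(\beta\one_E\psi)$ and $f_0=\cR_\Omega(\beta\one_E\psi)$. By Lemma
\ref{lem:K}(b) and \eqref{eq:coercive},
\[
\|f-f_0\|\le4(\bmu/\gamma)^{1/2}e^{-s},\qquad
\beta\|f-f_0\|_E=\beta\|(K-K_\Omega)\one_E\psi\|\le16\bmu e^{-2s}.
\]
If $\psi$ is an eigenfunction of $L$, then $f=\psi$ and
$(L_\Omega-\lambda)f_0=\beta\one_E(f-f_0)$. With
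$I=(\lambda-\delta,\lambda+\delta)$, the spectral theorem gives
\[
\|\psi-\Phi_I\psi\|\le\|f-f_0\|+\|f_0-\Phi_If_0\|
\le\|f-f_0\|+\frac\beta\delta\|f-f_0\|_E ,
\]
which is \eqref{eq:diag}. If $\psi$ is an eigenfunction of $L_\Omega$, then
$f_0=\psi$ and $(L-\lambda)f=\beta\one_E(f_0-f)$, and the same computation
applies to $\Psi_I$.

Finally, let $y=16(\bmu/\delta)e^{-2s}$ and suppose that $\gamma\ge\delta$. The
left side of \eqref{eq:diag} is at most $\min(1,\sqrt y+y)\le2\sqrt y$, which
proves \eqref{eq:diag2}.
\end{proof}

\section{Decay through nonresonant wells}\label{sec:many}

\begin{proof}[Proof of Theorem \ref{thm:toll}]
Let $\ell\notin Z$. We have $\Omega_\ell\cap E=E_\ell$, and the resolvent
identity shows that on $L^2(E_\ell)$,
\[
(1-K_{\Omega_\ell})^{-1}
=1+\beta\one_{E_\ell}(L_{\Omega_\ell}-\lambda)^{-1}\one_{E_\ell}.
\]
This operator has norm at most $3\bmu/\delta_\ell=3e^{\tau_\ell}/64$. Since
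$\tau_\ell\le2s_\ell$, Lemma \ref{lem:K}(b) gives
$\|K_\ell-K_{\Omega_\ell}\|\le8e^{-\tau_\ell}$. The function $v=\one_E\psi$
satisfies $(1-K_\ell)v=K'v$ on $E_\ell$. Therefore
\begin{equation}\label{eq:block}
\|K'v\|_{E_\ell}\ge\big(\tfrac{64}3-8\big)e^{-\tau_\ell}\|v\|_{E_\ell}
=\tfrac{40}3e^{-\tau_\ell}\|v\|_{E_\ell}\qquad(\ell\notin Z).
\end{equation}

Suppose that $Z\ne\emptyset$. Let $b_\ell$ be the minimum of
$\sum(\rho_{\ell_{i-1}\ell_i}-\tau_{\ell_i})$ over the chains in \eqref{eq:toll}
that end at $\ell$. Closed chains have nonnegative sums, because
$\rho_{\ell\ell'}\ge s_\ell+s_{\ell'}\ge(\tau_\ell+\tau_{\ell'})/2$. So the
minimum exists. We have $b_\ell\le0$ on $Z$, and extending a chain by one step
shows that $b_\ell+\tau_\ell\le b_{\ell'}+\rho_{\ell\ell'}$ for $\ell\ne\ell'$.
By \eqref{eq:block} and Lemma \ref{lem:off},
\[
\|e^bv\|_{E\setminus E_Z}\le\tfrac3{40}\|e^{b+\tau}K'v\|\le\tfrac35\|e^bv\| .
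\]
Hence $\|e^bv\|^2\le2\|v\|_{E_Z}^2$. The function
$h_Z=\min_\ell(b_\ell+\rho(\cdot,E_\ell))$ is a weight with $h_Z\le b$ on $E$,
and \eqref{eq:agmon} gives the result.

If $Z$ were empty, we could start the chains at any fixed well. The same
argument would give $v=0$, and then $\psi=0$ by \eqref{eq:agmon}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Since $g$ is nondecreasing, \eqref{eq:brjuno} implies that $g(r)\le\eps r$ for
$r\ge\bS$. Thus $\max(1,\log\bS)\le\bS/100$, which forces $\bS>600$ and
$g\ge6$. Put $\theta=1-1/\bS$, and note that $\theta\ge1-\eps$.

\smallskip\noindent\emph{Step 1: the height of a well.}
Call $\ell$ \emph{$t$-nonresonant} if
$\dist(\lambda,\sigma(L_U))\ge\bmu e^{-t}$ for some open $U\supset B(\ell,3t)$.
The gap condition implies, and we use only, that
\begin{equation}\label{eq:single}
\text{for $\ell\ne\ell'$, at least one of $\ell$, $\ell'$ is
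$g(\rho_{\ell\ell'})$-nonresonant.}
\end{equation}
Let the \emph{height} $t_\ell$ be the least of the finitely many numbers
$t=g(\rho_{\ell'\ell''})$, $\ell'\ne\ell''$, for which $\ell$ is
$t$-nonresonant. Put $t_\ell=\infty$ if there is none. Then
\begin{equation}\label{eq:heights}
g(\bS)\le\min(t_\ell,t_{\ell'})\le g(\rho_{\ell\ell'})\qquad(\ell\ne\ell').
\end{equation}
Let $o$ be an index of greatest height. For $\ell\ne o$ the height is finite,
and Lemma \ref{lem:shell} gives
\begin{equation}\label{eq:shells}
\nu(E_\ell)\le144e^{2t_\ell}\nu(\Sigma_\ell),\qquad
\Sigma_\ell=\{3t_\ell-4<\rho(\cdot,E_\ell)<3t_\ell\}.
\end{equation}

\smallskip\noindent\emph{Step 2: heights along a chain.}
Suppose that $\ell_0,\dots,\ell_p$ are distinct and that $\ell_0$ has the
greatest height among them. We claim that
\begin{equation}\label{eq:count}
\sum_{i=1}^pt_{\ell_i}\le\eps D,\qquad D:=\sum_{i=1}^p\rho_{\ell_{i-1}\ell_i}.
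\end{equation}
This is a version of the counting argument of Siegel and Brjuno \cite{Br}. For
$t>0$, let $n(t)$ be the number of $i\ge1$ with $t_{\ell_i}>t$, and let
$r(t)=\inf\{r\ge\bS:g(r)>t\}\in[\bS,\infty]$. By \eqref{eq:heights}, these
$n(t)$ wells and $\ell_0$ are at mutual distances at least $r(t)$. The chain
visits all of them, so $n(t)\le D/r(t)$. By Fubini's theorem,
\[
\sum_{i=1}^pt_{\ell_i}=\int_0^\infty n(t)\,dt
\le D\int_0^\infty\!\!\int_{r(t)}^\infty\frac{dr}{r^2}\,dt
=D\int_{\bS}^\infty\frac{g(r)}{r^2}\,dr=\eps D .
\]

\smallskip\noindent\emph{Step 3: construction of the weight.}
A \emph{route} from $\ell_0$ to $x$ is a sequence
$\ell_0,x_1,\ell_1,\dots,x_p,\ell_p,x$, where $p\ge0$, and $\ell_i\ne o$ and
$x_i\in\Sigma_{\ell_i}$ for $i\ge1$. Its \emph{cost} is
\[
\sum_{i=1}^p\big(\theta\rho(E_{\ell_{i-1}},x_i)-2t_{\ell_i}\big)
+\theta\rho(E_{\ell_p},x).
\]
The $i$th term of the sum is at least
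$\theta\rho_{\ell_{i-1}\ell_i}-5t_{\ell_i}$. If the wells of the route are
distinct and $\ell_0$ is the highest, then \eqref{eq:count} shows that
\begin{equation}\label{eq:cost}
\text{cost}\ge(\theta-5\eps)D+\theta\rho(E_{\ell_p},x)
\ge(1-6\eps)\rho(E_{\ell_0},x).
\end{equation}

Now take any route from $o$ in which a well is repeated, and choose $i<j$ with
$\ell_i=\ell_j$ and $j-i$ minimal. The wells $\ell_{i+1},\dots,\ell_j$ are
distinct and form a loop. Start this loop at its highest well $\ell$. The sum of
the terms $i+1,\dots,j$ is then the cost of a route with distinct wells from
$\ell$ to a point of $\Sigma_\ell$, minus $2t_\ell$. By \eqref{eq:cost}, it is
at least
\[
0.94\,(3t_\ell-4)-2t_\ell>0 .
\]
Deleting the loop therefore lowers the cost. Hence \eqref{eq:cost} holds for
every route from $o$.

Let $h(x)$ be the infimum of the costs of the routes from $o$ to $x$. Then
\begin{equation}\label{eq:h}
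(1-6\eps)\rho(x,E_o)\le h(x)\le\theta\rho(x,E_o),
\end{equation}
and $h/\theta$ is a weight by Lemma \ref{lem:weights}. A route to a point
$x\in\Sigma_\ell$ can be continued by a step to $\ell$. So the value $h_\ell$ of
$h$ on $E_\ell$ satisfies
\begin{equation}\label{eq:dip}
h_\ell\le h(x)-2t_\ell\qquad(x\in\Sigma_\ell,\ \ell\ne o).
\end{equation}

\smallskip\noindent\emph{Step 4: absorption.}
If two different shells $\Sigma_\ell$ and $\Sigma_{\ell'}$ meet and
$t_\ell\le t_{\ell'}$, then
$t_\ell\le\eps\rho_{\ell\ell'}\le6\eps t_{\ell'}$ by \eqref{eq:heights}. The
heights of the shells through a given point thus differ from one another by at
least $1$, and
\[
\sum_{\ell\ne o}e^{-2t_\ell}\one_{\Sigma_\ell}\le2e^{-2g(\bS)}\le2\bS^{-2}.
\]
Since $w-|\nabla_Ah|^2\ge(1-\theta^2)w\ge w/\bS$, estimate \eqref{eq:agmon}
gives
\[
\int_Me^{2h}d\nu\le(1+\bS/2)\int_Ee^{2h}d\nu\le\bS\int_Ee^{2h}d\nu .
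\]
Combining these two bounds with \eqref{eq:shells} and \eqref{eq:dip}, we obtain
\[
\int_{E\setminus E_o}e^{2h}d\nu
\le144\sum_{\ell\ne o}e^{-2t_\ell}\int_{\Sigma_\ell}e^{2h}d\nu
\le\frac{288}{\bS}\int_Ee^{2h}d\nu\le\frac12\int_Ee^{2h}d\nu .
\]
As $h=0$ on $E_o$, this shows that $\int_Ee^{2h}\psi^2\le2\int_{E_o}\psi^2$. One
more application of \eqref{eq:agmon}, together with \eqref{eq:h}, proves
\eqref{eq:main}.
\end{proof}

\section{Examples}\label{sec:examples}

In this section $A=m=1$, $M=\RR/NT\ZZ$, and $T$ is large. Let
$\xi(x)=\dist(x,T\ZZ)$ and $V_0=\one_{\{\xi>1\}}$. The landscape function of
$V_0$ is
\[
u_0=\begin{cases}
1+\coth(T/2-1)+(1-\xi^2)/2,&\xi\le1,\\
1+\cosh(T/2-\xi)/\sinh(T/2-1),&\xi\ge1.
\end{cases}
\]
Thus $1\le u_0\le\min(3,1+3e^{1-\xi})$, and $u_0\ge2$ where $\xi\le1$. The lowest
Neumann and Dirichlet eigenvalues of $-d^2/dx^2+V_0$ on $(-T/2,T/2)$ solve,
respectively,
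\begin{equation}\label{eq:match}
F(\lambda)=\tanh\big((\tfrac T2-1)\sqrt{1-\lambda}\big),\qquad
F(\lambda)=\coth\big((\tfrac T2-1)\sqrt{1-\lambda}\big),
\end{equation}
where $F(\lambda)=\sqrt\lambda\,\tan\sqrt\lambda/\sqrt{1-\lambda}$. As
$T\to\infty$, they converge exponentially fast, from below and from above, to
the simple root $\lambda_*=0.546\ldots$ of $F=1$.

\begin{proposition}\label{prop:double}
There are $c>0$ and double wells with $\bS$ arbitrarily large such that, for
$\Omega=\{\rho(\cdot,E)<\bS/2\}$ and $\delta=c\bmu e^{-\bS}$, we have
$\lambda_1\le\bmu-\delta$ and $\mu_1\ge\lambda_1+\delta$. In particular,
$\Phi_{(\lambda_1-\delta,\lambda_1+\delta)}=0$.
\end{proposition}

\begin{proof}
Take $N=2$, $V=V_0$ and $\bmu=\lambda_*+1/T$, and let
$\kappa=\sqrt{1-\lambda_*}$. The set $E$ consists of two arcs of bounded length,
and $\bS=\int_0^T\sqrt w\,dx=\kappa T+O(1)$. By symmetry,
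$\Omega=M\setminus\{\pm T/2\}$, and $\lambda_1$ and $\mu_1$ are the two
eigenvalues in \eqref{eq:match}. Subtracting the two equations shows that
$\mu_1-\lambda_1$ is comparable to $e^{-\kappa T}$, and hence to $e^{-\bS}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
Put $P_k=2^kT$, $g_k=g(P_k)$ and $\eta_k=e^{-g_k/24}$. The assumptions on $g$
give $g_{k+1}\ge\sqrt2\,g_k$, and $g_0$ is large when $T$ is. Let
$V=V_0+\sum_{k=1}^Jp_k$, where
\[
p_k(x)=\eta_k\Big(2+\omega_k\cos\frac{2\pi x}{P_k}
+\omega_k'\sin\frac{2\pi x}{P_k}\Big)
\]
and $\omega_k,\omega_k'\in[-1,1]$ will be chosen below. For large $T$,
\begin{equation}\label{eq:tail}
0\le\sum_{i>k}p_i\le8\eta_{k+1}\le\frac1{100}\qquad(k\ge0).
\end{equation}

\smallskip\noindent\emph{Proof of} (a).
Since $1\le Lu_0\le1.03$, the maximum principle gives $u\le u_0\le1.03\,u$.
Hence $w\le1$ everywhere, $w=0$ where $\xi\le1$, and $\sqrt w\ge2/5$ where
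$\xi\ge5$. We take as wells the sets $E_n=E\cap\{|x-nT|<5\}$, $n\in\ZZ/N\ZZ$,
with differences measured on the circle. The function that assigns to $x$ two
fifths of the length of the part of the shortest arc from $nT$ to $x$ that lies
in $\{\xi\ge5\}$ is a weight. For $T\ge60$, it follows that
\begin{equation}\label{eq:geom}
\rho(x,E_n)\ge\frac{|x-nT|}3-2,\qquad
\frac{|n-n'|T}3\le\rho_{nn'}\le|n-n'|T .
\end{equation}
Dirichlet bracketing on the $N$ periods of $V_0$, with \eqref{eq:match} and
\eqref{eq:tail}, gives $N$ eigenvalues below $2/3$.

\smallskip\noindent\emph{Proof of} (b).
Choose the $\omega_k$ and $\omega_k'$ independently and uniformly in $[-1,1]$.
Say that a pair $n\ne n'$ has \emph{scale} $k$ if $P_k/4<|n-n'|T\le P_k/2$. Then
$1\le k\le J$. Moreover, $r=\rho_{nn'}$ lies in $[P_k/12,P_k/2]$, so that
$g_k/12\le g(r)\le g_k$. Let $U$ and $U'$ be the open arcs of radius
$R_k=10g_k\le P_k/100$ about $nT$ and $n'T$. By \eqref{eq:geom}, they contain
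$B(n,3g(r))$ and $B(n',3g(r))$. The $i$th Dirichlet eigenvalue of such an arc is
at least $(\pi i/2R_k)^2$, so only indices $i\le R_k$ matter.

Let $\mu_i$ and $\mu'_j$ be the Dirichlet eigenvalues of $U$ and $U'$ for the
truncated potential, in which the terms from $p_{k+4}$ onward are omitted. The
phases $2\pi x/P_k$ at $nT$ and $n'T$ differ by an angle in $(\pi/2,\pi]$. So
either the cosine or the sine differs by at least $1$ at these two points. On
each arc, it stays within $1/4$ of its value at the center. By the min-max
principle, $\mu_i-\mu'_j$ is a monotone function of the corresponding parameter,
$\omega_k$ or $\omega'_k$, with difference quotients at least $\eta_k/2$ in
absolute value. Therefore
\[
\mathbb P\big(|\mu_i-\mu'_j|\le3e^{-g_k/12}\big)\le6e^{-g_k/24}.
\]
The truncated potential is $P_{k+3}$-periodic. The pairs of scale $k$ thus give
at most $2^{2k+3}R_k^2$ different events. Since $g_k\ge2^{k/2}g_0$, the sum
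$\sum_k2^{2k+3}R_k^2\cdot6e^{-g_k/24}$ is less than $1$ for large $T$,
independently of $J$. Fix parameters for which none of these events occurs.

By \eqref{eq:tail}, restoring the omitted terms changes $\mu_i-\mu_j'$ by at
most $8\eta_{k+4}\le8e^{-g_k/6}\le e^{-g_k/12}$. The remaining gap is at least
$2e^{-g_k/12}\ge2\bmu e^{-g(r)}$, as required.

\smallskip\noindent\emph{Proof of} (c).
The hypothesis means that $\sum2^{-k}g_k=\infty$. Suppose that (c) fails. Then
there are $c\in(0,1)$ and $k_0$ such that, for arbitrarily large $N$, some
normalized eigenfunction $\psi$ with eigenvalue $\lambda\le\bmu$ has
$\|\psi\|_I\ge2c$ on an arc $I$ of length $P_{k_0}$. Put
$\Delta_k=8\eta_{k+1}/c$, and increase $k_0$ so that $2\Delta_{k_0}<1$.

For $k_0\le k\le J$, let $\psi_i$ and $I_i$, $0\le i<2^{-k}N$, be the translates
of $\psi$ and $I$ by $iP_k$. The arcs $I_i$ do not overlap, and
$\|(L-\lambda)\psi_i\|\le8\eta_{k+1}$ by \eqref{eq:tail}. So the projection
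$\Pi=\Psi_{[\lambda-\Delta_k,\lambda+\Delta_k]}$ satisfies
$\|\psi_i-\Pi\psi_i\|\le c$, and
\begin{equation}\label{eq:cluster}
\operatorname{rank}\Pi\ge\sum_i\|\one_{I_i}\Pi\|_{\rm HS}^2
\ge\sum_i\|\Pi\psi_i\|_{I_i}^2\ge c^22^{-k}N .
\end{equation}

We show that eigenvalues cannot cluster this strongly, by a finite volume
version of the argument of Craig and Simon \cite{CS}. Put $X=NT$, and let
$y(x,z)$ be the complex solution of $y''=(V-z)y$ with $y(0)=0$ and $y'(0)=1$.
The zeros of the entire function $y(X,\cdot)$ are the Dirichlet eigenvalues of
$(0,X)$. For $|z|\le3$, we have $|y|+|y'|\le e^{5X}$ on $[0,X]$, and
$\int_0^X|y|^2$ is bounded below by a positive absolute constant. Also,
\[
\operatorname{Im}(\bar yy')(X)=-\operatorname{Im}z\int_0^X|y|^2 .
\]
Hence $|y(X,z_0)|\ge e^{-CX}$ at $z_0=\lambda+ie^{-X}$, with $C$ absolute. Let
$n(r)$ be the number of zeros within distance $r$ of $z_0$. Jensen's formula on
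the disc of radius $1$ about $z_0$ gives
\begin{equation}\label{eq:jensen}
\int_0^\infty n(e^{-\tau})\,d\tau\le(C+5)NT .
\end{equation}

The Dirichlet form domain has codimension one in the periodic one, so the two
eigenvalue counts in any interval differ by at most $1$. Fix $k_1>k_0$. For
large $N$, \eqref{eq:cluster} then gives $n(2\Delta_k)\ge\frac12c^22^{-k}N$ for
$k_0\le k\le k_1$. Moreover,
$\log(\Delta_{k-1}/\Delta_k)=(g_{k+1}-g_k)/24\ge g_k/60$. Inserting these bounds
in \eqref{eq:jensen}, we find that
\[
\frac{c^2}{120}\sum_{k_0<k\le k_1}2^{-k}g_k\le(C+5)T .
\]
Since $k_1$ is arbitrary, this contradicts the divergence of the series.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ADFJM} D. N. Arnold, G. David, M. Filoche, D. Jerison and
S. Mayboroda, \emph{Localization of eigenfunctions via an effective potential},
Comm. Partial Differential Equations 44 (2019), 1186--1216. Numbering refers to
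arXiv:1712.02419.

\bibitem{BT} J. Bourgain and L. Tzafriri, \emph{Invertibility of ``large''
submatrices with applications to the geometry of Banach spaces and harmonic
analysis}, Israel J. Math. 57 (1987), 137--224.

\bibitem{Br} A. D. Brjuno, \emph{Analytical form of differential equations},
Trans. Moscow Math. Soc. 25 (1971), 131--288.

\bibitem{Ca} U. Carlsson, \emph{An infinite number of wells in the
semi-classical limit}, Asymptotic Anal. 3 (1990), 189--214.

\bibitem{Ch} V. Chulaevsky, \emph{Uniform Anderson localization, unimodal
eigenstates and simple spectra in a class of ``haarsh'' deterministic
potentials}, arXiv:1307.7047.

\bibitem{CS} W. Craig and B. Simon, \emph{Subharmonicity of the Lyaponov index},
Duke Math. J. 50 (1983), 551--560.

\bibitem{DFM} G. David, M. Filoche and S. Mayboroda, \emph{The landscape law for
the integrated density of states}, Adv. Math. 390 (2021), 107946.

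\bibitem{DK} H. von Dreifus and A. Klein, \emph{A new proof of localization in
the Anderson tight binding model}, Comm. Math. Phys. 124 (1989), 285--299.

\bibitem{FM} M. Filoche and S. Mayboroda, \emph{Universal mechanism for Anderson
and weak localization}, Proc. Natl. Acad. Sci. USA 109 (2012), 14761--14766.

\bibitem{FMT} M. Filoche, S. Mayboroda and T. Tao, \emph{The effective potential
of an $M$-matrix}, arXiv:2101.01672.

\bibitem{FS} J. Fr\"ohlich and T. Spencer, \emph{Absence of diffusion in the
Anderson tight binding model for large disorder or low energy}, Comm. Math.
Phys. 88 (1983), 151--184.

\bibitem{HS1} B. Helffer and J. Sj\"ostrand, \emph{Multiple wells in the
semi-classical limit I}, Comm. Partial Differential Equations 9 (1984),
337--408.

\bibitem{HS3} B. Helffer and J. Sj\"ostrand, \emph{Multiple wells in the
semi-classical limit III. Interaction through non-resonant wells}, Math. Nachr.
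124 (1985), 263--313.

\bibitem{Po} J. P\"oschel, \emph{Examples of discrete Schr\"odinger operators
with pure point spectrum}, Comm. Math. Phys. 88 (1983), 447--463.

\bibitem{Si} B. Simon, \emph{Semiclassical analysis of low lying eigenvalues,
II. Tunneling}, Ann. of Math. 120 (1984), 89--118.

\bibitem{St} K.-T. Sturm, \emph{Analysis on local Dirichlet spaces I}, J. Reine
Angew. Math. 456 (1994), 173--196.

\bibitem{WZ} W. Wang and S. Zhang, \emph{The exponential decay of eigenfunctions
for tight binding Hamiltonians via landscape and dual landscape functions},
arXiv:2003.07987.

\end{thebibliography}

\end{document}
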